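\documentclass[11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\MWIS}{\textsc{Max Weight Independent Set}}

\title[Linear (Treewidth, Clique)-Boundedness]{Linear (Treewidth, Clique)-Boundedness and Independent Set in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph class is \emph{hereditary} if it contains all induced subgraphs of its members. Such a class is \emph{$(\tw,\omega)$-bounded} if some function $f$ satisfies $\tw(G)\le f(\omega(G))$ for all its members $G$, where $\tw$ is the treewidth and $\omega$ is the clique number.

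Dallard, Milani\v{c} and \v{S}torgel asked whether \MWIS{} can be solved in polynomial time in such classes. A theorem of Chudnovsky, E~S and Lokshtanov gives quasi-polynomial time when $f$ is a polynomial. We give a polynomial-time algorithm whenever $f$ is linear. More generally, if $f$ is a polynomial of degree $d$, our algorithm runs in time $2^{O(\log^d n)}$. The algorithm is deterministic. In place of a tree decomposition it uses a hierarchy of overlapping sets whose boundaries are described by length functions, and it builds this hierarchy from a Menger-type theorem for pairwise anticomplete paths.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many hard graph problems become easy when the input has a good tree decomposition. A \emph{tree decomposition} of a graph $G$ is a tree with a subset of $V(G)$, called a \emph{bag}, at every node. The two ends of every edge must share a bag, and the nodes whose bags contain any given vertex must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$ such that $G$ has a tree decomposition with bags of size at most $w+1$.

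Let $\omega(G)$ and $\alpha(G)$ be the largest sizes of a clique and of an independent set in $G$. Every clique lies in a bag, so large cliques force large treewidth. Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS1} studied the classes in which nothing else does. A hereditary class $\mathcal C$ is \emph{$(\tw,\omega)$-bounded} if there is a \emph{bounding function} $f$ with $\tw(G)\le f(\omega(G))$ for all $G\in\mathcal C$. Their main algorithmic question was the following.

\begin{question}[\cite{DMS1,DMS2}]\label{q:dms}
Can \MWIS{} be solved in polynomial time in every $(\tw,\omega)$-bounded class?
\end{question}

Work on this question has centered on the \emph{tree-independence number}, the least $a$ such that some tree decomposition has no independent set of size $a+1$ inside a bag. When this number is bounded, \MWIS{} is polynomial~\cite{DMS2,Yolov}, and it was conjectured in~\cite{DMS3} to be bounded in every $(\tw,\omega)$-bounded class. Chudnovsky and Trotignon~\cite{CT} refuted the conjecture with a polynomial bounding function. They restated Question~\ref{q:dms}, and they singled out linear bounding functions as a case that their construction does not reach. Chudnovsky, E~S and Lokshtanov~\cite{CEL} then proved that a polynomial bounding function forces poly-logarithmic tree-independence number. This gives a quasi-polynomial algorithm, with a large power of $\log n$ in the exponent even when $f$ is linear. For the wider family of graphs that exclude a wall and a biclique as induced minors, time $2^{n^{o(1)}}$ was obtained in~\cite{CCEL}. If only a planar induced minor is excluded, the problem is NP-hard~\cite{BC}.

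We answer Question~\ref{q:dms} positively for all linear bounding functions. Weights are non-negative integers, and running times omit a factor polynomial in their bit length.

\begin{theorem}\label{thm:main}
Let $c,d$ be positive integers, and let $\mathcal C$ be a hereditary class such that $\tw(G)\le c\cdot\omega(G)^d$ for every $G\in\mathcal C$. Then \MWIS{} can be solved in time $2^{O(\log^d n)}$ on $n$-vertex graphs in $\mathcal C$. In particular, if $d=1$, it can be solved in polynomial time.
\end{theorem}

This is the time that dynamic programming over treewidth would take if all cliques had size $O(\log n)$. For $d\ge2$ the bound improves on the one obtained from~\cite{CEL}, but it is not polynomial. We prove nothing about super-polynomial bounding functions.

The proof allows a weaker hypothesis and a more general problem. Call a graph \emph{$(c,d)$-narrow} if each of its non-empty induced subgraphs $H$ has the following two properties.
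\begin{itemize}
\item[(N1)] If $\omega(H)\le 4$, then $\tw(H)<c$.
\item[(N2)] $\tw(H)<c\cdot(\omega(H)+\log|V(H)|)^d$.
\end{itemize}

\begin{theorem}\label{thm:general}
For all positive integers $c,d,r$ there is a deterministic algorithm that finds an $r$-colorable induced subgraph of maximum weight in a $(c,d)$-narrow graph in time $2^{O(\log^d n)}$.
\end{theorem}

The first step of the proof is a Menger-type theorem. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

\begin{theorem}\label{thm:menger}
For all positive integers $c,d,q$ there is a constant $C$ such that the following holds. Let $G$ be a $(c,d)$-narrow graph on $n\ge2$ vertices, and let $A,B\subseteq V(G)$. Then either $G$ has $q$ pairwise anticomplete $A$--$B$ paths, or there are functions $y,z:V(G)\to\mathbb R_{\ge0}$ such that
\begin{itemize}
\item $y(P)+z(P)\ge1$ for every $A$--$B$ path $P$,
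\item $y(I)\le C\log^{d-1}n$ for every independent set $I$, and $z(V(G))\le C\log^d n$.
\end{itemize}
\end{theorem}

We outline the argument for $d=1$. View $y+z$ as a length function. The spheres around $A$ then form a short list of $A$--$B$ separators. No one of them need be good for all independent sets. However, for each independent set $I$, some sphere consists of $O(\log n)$ vertices chosen because of $z$ and a remainder that meets $I$ in $O(1)$ vertices. The intersection of $I$ with this sphere can be guessed in polynomial time. Letting the separator depend on the solution is the exchange of quantifiers found in Marx's adaptive width~\cite{Marx}.

To prove Theorem~\ref{thm:menger} we begin as in~\cite{CEL}, by sampling paths from a dual flow and controlling their cliques with independence-containers. Sampled paths need not be disjoint, and this costs logarithmic factors that we cannot afford. We therefore use the sample only to reduce the number of containers to a polynomial. Inside the sample we build disjoint paths by augmentation, steered by multiplicative weights~\cite{AHK} on the containers. The result is a set of disjoint paths whose number exceeds the clique number of their union by a large constant factor.

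Next we pass from $A$--$B$ separators to balanced ones, again losing only a constant factor. We cut a Gy\'arf\'as path into boundedly many pieces and isolate each piece with Theorem~\ref{thm:menger}. The bound on the number of pieces comes from an argument of the grid-like minor type, due to Reed and Wood~\cite{RW}. Hickingbotham and Joret~\cite{HJ} used an induced form of it to pass from a Menger-type property to bounded tree-independence number in graphs with no large induced star. A related statement, called slimness, appears in~\cite{CCEL}.

The last difficulty is the recursion. If we committed to one sphere at each of the $\log n$ levels, the solution could accumulate $\log n$ vertices on the boundary of a subproblem. So we never commit. A subproblem is a set with a length function around it, and its children cover the ball of radius $1/2$ around that set. Giving the children room of their own doubles the lengths. We pay for this by splitting the cost of the boundary, in the manner of the Robertson--Seymour procedure~\cite{RS} and its version for independence number in~\cite{CEL}. The subproblems overlap, so the dynamic program stores solutions rather than values and breaks ties consistently. This device is taken from Abrishami et al.~\cite{ACPRT}.

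\medskip
\noindent\textbf{Overview of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:containers} constructs containers of bounded independence number, and Section~\ref{sec:norm} defines a norm that measures the cost of a length function. Sections~\ref{sec:ab} and~\ref{sec:balanced} produce $A$--$B$ separators and balanced separators of small norm. Section~\ref{sec:frames} builds the hierarchy. Section~\ref{sec:proofs} gives the dynamic program and proves the three theorems, and Section~\ref{sec:conclusion} poses two problems.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a graph with vertex set $V$ and $n=|V|\ge2$. Logarithms are in base $2$, and $M:=\lceil\log n\rceil$. We identify paths and induced subgraphs with their vertex sets, and a single vertex counts as a path. An \emph{$A$--$B$ path} starts in $A$ and ends in $B$. Two sets \emph{touch} if they are not anticomplete. A graph is \emph{$K_{t,t}$-free} if it has no induced $K_{t,t}$. For $S\subseteq V$ we write $N[S]$ for the closed neighborhood and $\one_S$ for the indicator function of $S$. For $g:V\to\mathbb R$ we write $g(S)=\sum_{v\in S}g_v$, and $g\one_S$ is the pointwise product.

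A \emph{mass} or a \emph{length function} is a map $V\to\mathbb R_{\ge0}$. The length $\ell(P)$ of a path counts all its vertices, including both ends. A \emph{fractional $A$--$B$ separator} is a length function under which every $A$--$B$ path has length at least $1$. For $U\subseteq V$ and $\rho>0$, the \emph{ball} of radius $\rho$ around $U$ is
$$B_\ell(U,\rho):=\{v\in V : \text{some $U$--$\{v\}$ path $P$ has }\ell(P)<\rho\}.$$
A vertex of $U$ with a large length need not belong to this ball. Concatenating paths gives the following.

\begin{observation}\label{obs:concat}
If $W\subseteq U\cup B_\ell(U,\rho)$, then $B_\ell(W,\rho')\subseteq B_\ell(U,\rho+\rho')$.
\end{observation}

We use some standard facts without comment. Every graph $H$ has a tree decomposition of optimal width with at most $|V(H)|$ bags. A non-empty graph $H$ with $\tw(H)<w$ has fewer than $w|V(H)|$ edges. Subdivisions of $K_m$ have treewidth $m-1$, and $\tw(K_{t,t})=t$. A family of subtrees of a tree either has $q$ pairwise disjoint members or is met by a set of $q-1$ nodes. We also need a Chernoff bound and Gy\'arf\'as' path argument.

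\begin{proposition}[\cite{MU}]\label{prop:chernoff}
If $X$ is a sum of independent $\{0,1\}$-valued random variables and $R\ge6\,\mathbb E[X]$, then $\mathbb P[X\ge R]\le2^{-R}$.
\end{proposition}

\begin{proposition}[\cite{Gyarfas}; see \cite{CPPT}]\label{prop:gyarfas}
Given a graph $H$ with a mass $\mu$, one can find in polynomial time a possibly empty induced path $P$ such that every component of $H-N[P]$ has mass at most $\mu(V(H))/2$.
\end{proposition}

\section{Independence-Containers with Bounded Independence Number}\label{sec:containers}

Following~\cite{CEL}, a family $\cF$ of vertex sets is a \emph{$(b,a)$-container family} if every $F\in\cF$ has $\alpha(F)\le a$, and every set $S$ with $\alpha(S)\le b$ is contained in a member of $\cF$. In~\cite{CEL} the parameter $a$ is poly-logarithmic. We need it to be constant. The proof below is a branching argument of the kind used in~\cite{GL,PPR} and in the container lemma of~\cite{NR}.

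\begin{lemma}\label{lem:containers}
For all integers $t\ge2$ and $b\ge0$ there are integers $a=a(t,b)$ and $C$ such that, for every $N\ge2$, every $K_{t,t}$-free graph $H$ on at most $N$ vertices has a $(b,a)$-container family of size at most $2^{C\log^2N}$.
\end{lemma}

\begin{proof}
We use induction on $b$. For $b=0$ take $\{\emptyset\}$. Let $b\ge1$, let $\cF'$ be the family for $b-1$, and put $\sigma:=bt$. Given $S$ with $\alpha(S)\le b$, we maintain a set $F\supseteq S$, starting with $F=V(H)$.

If $\alpha(F)<\sigma$, we stop and output $F$. Otherwise let $R$ be a uniformly random independent subset of $F$ of size $\sigma$. Let $D$ be the set of vertices of $F$ that have at least $t$ neighbors in $R$ with probability at least $1/(2b)$. Since $H$ is $K_{t,t}$-free, for each value of $R$ an independent set has at most $(t-1)\binom\sigma t$ vertices with $t$ or more neighbors in $R$. Taking expectations gives $\alpha(D)\le2bt\binom\sigma t$.

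If $\alpha(S\setminus D)\le b-1$, we stop and output $D\cup F'$, where $F'\in\cF'$ contains $S\setminus D$. Otherwise choose an independent set $T\subseteq S\setminus D$ of size $b$. As $\alpha(S)\le b$, we have $S\subseteq N[T]$. We replace $F$ by $F\cap N[T]$ and repeat. With probability more than $1/2$, every vertex of $T$ has fewer than $t$ neighbors in $R$. In that case $|R\cap N[T]|\le b(t-1)<\sigma$, because a vertex of $T\cap R$ contributes only itself. So each replacement at least halves the number of independent $\sigma$-subsets of $F$, and there are at most $\sigma\log N+1$ replacements.

The output contains $S$ and has independence number at most $2bt\binom\sigma t+a(t,b-1)$. It is determined by the sequence of sets $T$ and by $F'$, so there are $2^{O(\log^2N)}$ possible outputs.
\end{proof}

\section{A Norm on Length Functions}\label{sec:norm}

From now on $c\ge2$ and $d\ge1$ are fixed and $G$ is $(c,d)$-narrow. By (N1), $G$ is $K_{c,c}$-free. Define the constants
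$$a_1:=a(c,1),\qquad a_2:=a(c,a_1),\qquad m:=2c+1,\qquad h:=\max\{a_2,m\}.$$

We cannot yet optimize over independent sets, so we use level $h$ of the Lasserre hierarchy~\cite{Lasserre,Laurent}. A \emph{moment vector} assigns a real number $u_S$ to each $S\subseteq V$ with $|S|\le2h$. We require that $u_\emptyset=1$, that $u_S=0$ when $S$ is not independent, and that the matrix $\Gamma(u):=(u_{S\cup S'})_{|S|,|S'|\le h}$ is positive semidefinite. Its $2\times2$ principal minors show that $|u_S|\le1$ for all $S$. Let $\cP$ be the compact convex set of vectors $(u_{\{v\}})_{v\in V}$ obtained from moment vectors. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:lasserre}
The set $\cP$ has the following properties.
\begin{enumerate}
\item $\one_I\in\cP$ for every independent set $I$.
\item If $x\in\cP$, then $x\ge0$, and $x(F)\le\alpha(F)$ for every $F\subseteq V$ with $\alpha(F)\le h$.
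\item If $x,x'\in\cP$ and $D,D'$ are anticomplete, then $x\one_D+x'\one_{D'}\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $u_S=1$ if $S\subseteq I$ and $u_S=0$ otherwise.

For (2), let $x$ come from $u$. All sums below run over independent subsets of $F$. Define numbers $\delta_J$ by the triangular system $u_S=\sum_{J\supseteq S}\delta_J$. This identity also holds for sets $S\subseteq F$ that are not independent, as both sides vanish. Let $p_J$ be the vector with entry $(-1)^{|S\setminus J|}$ at each independent $S$ with $J\subseteq S\subseteq F$, and entry $0$ elsewhere. Then
$$0\ \le\ p_J^{\top}\Gamma(u)\,p_J\ =\ \sum_{J'}\delta_{J'}\Big(\sum_{J\subseteq S\subseteq J'}(-1)^{|S\setminus J|}\Big)^2\ =\ \delta_J.$$
Thus $\delta$ is a probability distribution on the independent subsets of $F$ with marginals $x$, and $x(F)\le\alpha(F)$. Taking $F=\{v\}$ gives $x_v\ge0$.

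For (3), let $x,x'$ come from $u,u'$. Put $u''_S:=u_{S\cap D}\,u'_{S\cap D'}$ if $S\subseteq D\cup D'$, and $u''_S:=0$ otherwise. Since $D$ and $D'$ are anticomplete, $u''$ vanishes on sets that are not independent. The matrix $\Gamma(u'')$ is an entrywise product of three positive semidefinite matrices, one for each of $u$, $u'$ and the condition $S\subseteq D\cup D'$. Hence it is positive semidefinite.
\end{proof}

Let $\cQ$ be the set of all $x\in[0,1/M]^V$ such that $x\le\bar x$ for some $\bar x\in\cP$. For a length function $\ell$ define
$$\lambda(\ell):=\max_{x\in\cP}\,x\cdot\ell,\qquad\qquad\|\ell\|:=\max_{x\in\cQ}\,x\cdot\ell=\max_{x\in\cP}\sum_{v\in V}\min\{x_v,1/M\}\,\ell_v.$$
We call $\|\ell\|$ the \emph{norm} of $\ell$. It is monotone, homogeneous and subadditive. By Lemma~\ref{lem:lasserre}(3),
\begin{equation}\label{eq:super}
\|\ell\one_D\|+\|\ell\one_{D'}\|\le\|\ell\|\qquad\text{whenever $D$ and $D'$ are anticomplete.}
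\end{equation}

\begin{lemma}\label{lem:dual}
$\|\ell\|=\min\{\lambda(y)+z(V)/M : y,z\ge0,\ y+z=\ell\}$.
\end{lemma}

\begin{proof}
We have $\|\ell\|=\max_{x\in\cP}\min_{0\le z\le\ell}\big(x\cdot(\ell-z)+z(V)/M\big)$. The minimax theorem allows us to exchange the maximum and the minimum.
\end{proof}

\begin{lemma}\label{lem:compute}
Each of the following tasks can be done in polynomial time.
\begin{enumerate}
\item Given $A,B\subseteq V$ and an integer $k\ge1$, find a fractional $A$--$B$ separator of norm at most $3k$ whose values are multiples of $1/n$, or report correctly that no fractional $A$--$B$ separator has norm at most $k$.
\item Given a rational $\ell$, find a rational $x\in\cQ$ with $x\cdot\ell\ge\|\ell\|-1$.
\item Given a rational $\ell$, find $y,z\ge0$ with $y+z=\ell$ and $\lambda(y)+z(V)/M\le\|\ell\|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the ellipsoid method in the form of~\cite[Theorem 4.3.13]{GLS}. It minimizes, to any additive precision and in polynomial time, a convex function with an approximate evaluation oracle over a convex body with a membership oracle and known inner and outer balls.

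Index moment vectors by the non-empty independent sets of size at most $2h$. They form a convex subset of a cube of polynomial dimension, with a polynomial-time membership test. This set contains the full-dimensional simplex spanned by the moment vectors of the independent sets of size at most $2h$. So we can evaluate $\lambda$ and $\|\cdot\|$ to any precision. For (2), take an approximate maximizer, lower its coordinates by the error, and truncate them to $[0,1/M]$. For (3), minimize $\lambda(\ell-z)+z(V)/M$ over $0\le z\le\ell$. For (1), minimize the norm over the fractional separators in $[0,2]^V$, where membership is tested by shortest paths. Then add the error to each coordinate and round up to a multiple of $1/n$. The rounding raises the norm by at most $1/M\le1$.
\end{proof}

\section{$A$--$B$ Separators of Small Norm}\label{sec:ab}

The goal of this section is the following theorem. It is the only place where (N2) is used.

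\begin{theorem}\label{thm:ab}
For every positive integer $q$ there is an integer $C=C(c,d,q)$ such that, for all $A,B\subseteq V$, either $G$ has $q$ pairwise anticomplete induced $A$--$B$ paths, or some fractional $A$--$B$ separator has norm at most $CM^{d-1}$.
\end{theorem}

\begin{proof}
Set
$$C_0:=2+3\cdot4^{a_1}a_1a_2,\qquad\kappa:=qc(C_0+1)^dM^d,\qquad k:=12\kappa/M.$$
Thus $k$ is an integer of order $M^{d-1}$. The constant function $1$ is a fractional separator of norm at most $n$, so we may assume that $n$ is large in terms of $c,d,q$. Suppose that no fractional $A$--$B$ separator has norm at most $k$. We will find the $q$ paths.

By the minimax theorem there is an $x\in\cQ$ with $x\cdot\ell>k$ for every fractional separator $\ell\in[0,1]^V$, and hence for every fractional separator. By linear programming duality there is a flow of value more than $k$ along induced $A$--$B$ paths that respects the vertex capacities $x$. Normalizing this flow gives a random induced $A$--$B$ path $P$ with $\mathbb P[v\in P]\le x_v/k$ for all $v$.

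\begin{claim}\label{cl:sample}
There are induced $A$--$B$ paths $P_1,\dots,P_N$ with $N\ge1$, not necessarily distinct, and a family $\cF$ of at most $n^2$ subsets of $H:=G[\bigcup_iP_i]$, such that:
\begin{enumerate}
\item every vertex lies on at most $6N/(kM)$ of the paths;
\item every clique of $H$ is contained in a member of $\cF$;
\item every $F\in\cF$ satisfies $\alpha(F)\le a_1$ and $\sum_i|P_i\cap F|\le12a_1a_2N/k$.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:containers}, $G$ has an $(a_1,a_2)$-container family $\cF_0$ with $\log|\cF_0|=O(\log^2n)$. Let $N:=kM\lceil\log(n+|\cF_0|)\rceil$, and let $P_1,\dots,P_N$ be independent copies of $P$. A vertex lies on $P$ with probability at most $1/(kM)$. A set $F_0\in\cF_0$ meets $P$ with probability at most $x(F_0)/k\le a_2/k$, by Lemma~\ref{lem:lasserre}(2). By Proposition~\ref{prop:chernoff} and a union bound, we can fix the paths so that (1) holds and every member of $\cF_0$ meets at most $6a_2N/k$ of them.

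An induced path has at most two vertices in a clique, so $\omega(H)\le2N$. By (N2), $H$ has a tree decomposition with at most $n$ bags, each of size $\log^{O(1)}n$. Apply Lemma~\ref{lem:containers} with $b=1$ to each bag, and let $\cF$ be the union of the resulting families. Then (2) holds, and $|\cF|\le n\cdot2^{O((\log\log n)^2)}\le n^2$. Each $F\in\cF$ has $\alpha(F)\le a_1$. Hence $F$ lies inside a member of $\cF_0$, and it contains at most $2a_1$ vertices of any induced path. This gives (3).
\end{proof}

For $U\subseteq V(H)$ define the potential $\Phi(U):=\sum_{F\in\cF}2^{|F\cap U|}$. Let $p:=24a_1a_2/k$.

\begin{claim}\label{cl:augment}
Suppose that $H[U]$ contains $j<\kappa$ disjoint $A$--$B$ paths. Then there is a set $U'$ with $U\subseteq U'\subseteq V(H)$ such that $H[U']$ contains $j+1$ disjoint $A$--$B$ paths and $\Phi(U')\le(1+4^{a_1}p)\,\Phi(U)$.
\end{claim}

\begin{proof}
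Give each vertex $v$ of $H$ the price
$$\pi_v:=\frac1{\Phi(U)}\sum_{F\in\cF,\ F\ni v}2^{|F\cap U|}.$$
By Claim~\ref{cl:sample}(3), $\sum_i\pi(P_i)\le pN/2$.

Consider the usual flow network of $H$. Each vertex $v$ becomes an arc $v^-v^+$ of capacity $1$. Each edge $uv$ gives arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. Arcs of infinite capacity also go from the source to $v^-$ for $v\in A$, and from $v^+$ to the sink for $v\in B$. The $j$ given paths define an integral flow $f$. Sending $2\kappa/N$ units along each $P_i$ defines a flow $g$ of value $2\kappa$. It is feasible by Claim~\ref{cl:sample}(1), since $12\kappa=kM$. If $g_v$ denotes its value on $v^-v^+$, then $\sum_v\pi_vg_v\le\kappa p$.

Call $v$ a \emph{new vertex} of an $f$-augmenting path if $v$ lies on none of the $j$ paths and the augmenting path uses $v^-v^+$. The difference $g-f$ is a flow of value $2\kappa-j>\kappa$ in the residual network of $f$. It has value $g_v$ on $v^-v^+$ whenever $v$ lies on none of the $j$ paths. Decompose it into augmenting paths and cycles. By averaging, the new vertices of some augmenting path have total price at most $p$. Among such augmenting paths choose one whose set $R$ of new vertices is smallest.

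Suppose that $u,v\in R$ are adjacent and $u$ comes first. The arc $u^+v^-$ is in the residual network, so it gives a shortcut. By minimality, no new vertex comes between $u$ and $v$. Thus $H[R]$ is a subgraph of a path, and $|R\cap F|\le2a_1$ for every $F\in\cF$.

Put $U':=U\cup R$. Augmenting $f$ shows that $H[U']$ contains $j+1$ disjoint $A$--$B$ paths. Moreover,
$$\Phi(U')\ \le\ \sum_{F\in\cF}2^{|F\cap U|}\big(1+4^{a_1}|R\cap F|\big)\ =\ \Phi(U)\big(1+4^{a_1}\pi(R)\big),$$
and $\pi(R)\le p$.
\end{proof}

Apply Claim~\ref{cl:augment} $\kappa$ times, starting from the empty set. We obtain a set $U$ that contains $\kappa$ disjoint $A$--$B$ paths, which we may take to be induced. Since every clique of $H$ lies in a member of $\cF$,
$$\omega(G[U])\ \le\ \log\Phi(U)\ \le\ 2\log n+\tfrac32\cdot4^{a_1}p\kappa\ \le\ C_0M.$$
By (N2), $G[U]$ has a tree decomposition with bags of size at most $c(C_0+1)^dM^d=\kappa/q$. The bags meeting a given path form a subtree. No $q-1$ bags can meet all $\kappa$ paths, so $q$ of these subtrees are pairwise disjoint. The corresponding paths are pairwise anticomplete.
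\end{proof}

\section{Balanced Separators of Small Norm}\label{sec:balanced}

For the rest of the paper we fix
$$q:=cm^4,\qquad k:=C(c,d,q)M^{d-1},\qquad k_1:=38mk,\qquad s:=3m+2.$$
Note that $s$ is a constant and $k_1=O(M^{d-1})$. This section proves the following fractional form of a balanced separator.

\begin{theorem}\label{thm:balanced}
Given a rational mass $\mu$, one can compute in polynomial time a length function $\xi$ with $\|\xi\|\le k_1$, and at most $s$ sets $U_1,U_2,\dots$ with union $V$, such that $\mu(B_\xi(U_i,1))\le\mu(V)/2$ for every $i$. The values of $\xi$ are multiples of $1/n$.
\end{theorem}

We first record two consequences of (N1).

\begin{lemma}\label{lem:touch}
Let $\mathcal A$ and $\mathcal B$ each be a family of pairwise anticomplete induced paths. Let $\Lambda$ be the bipartite graph with sides $\mathcal A$ and $\mathcal B$ in which two paths are adjacent when they touch. Then $\tw(\Lambda)<2c$.
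\end{lemma}

\begin{proof}
A clique has at most two vertices on the paths of each family. So by (N1), the subgraph induced by all the paths has a tree decomposition with bags of size at most $c$. Replace each bag by the set of paths that meet it. Every vertex is on at most two paths, so this gives a tree decomposition of $\Lambda$ with bags of size at most $2c$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $Q_1,\dots,Q_m$ be pairwise anticomplete induced paths. Then for some $i<j$ there is a fractional $N[Q_i]$--$N[Q_j]$ separator of norm at most $k$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:ab}, for each $i<j$ there is a family $\mathcal L_{ij}$ of $q$ pairwise anticomplete induced $N[Q_i]$--$N[Q_j]$ paths. Choose $R_{ij}\in\mathcal L_{ij}$ uniformly and independently. By Lemma~\ref{lem:touch}, any two of these families have fewer than $4cq$ touching pairs between them. So two given chosen paths touch with probability less than $4c/q$. There are fewer than $m^4/8$ pairs of families, and $q=cm^4$. Hence for some choice the paths $R_{ij}$ are pairwise anticomplete.

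Apply Lemma~\ref{lem:touch} to the paths $Q_i$ and the paths $R_{ij}$. Since $R_{ij}$ touches $Q_i$ and $Q_j$, the graph $\Lambda$ contains a subdivision of $K_m$. Thus $\tw(\Lambda)\ge m-1=2c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Call a set \emph{light} if its mass is at most $\mu(V)/2$. To \emph{test} a pair of anticomplete induced paths $Q,Q'$, run Lemma~\ref{lem:compute}(1) on $N[Q]$, $N[Q']$ and $k$. If it returns a separator $\ell$, then the balls $B_{2\ell}(N[Q],1)$ and $B_{2\ell}(N[Q'],1)$ are disjoint, so one of them is light. We then \emph{mark} the corresponding path and store $2\ell$ with it. In this way every marked path $Q$ has a length function $\ell_Q$ such that $\|\ell_Q\|\le6k$ and $B_{\ell_Q}(N[Q],1)$ is light. By Lemma~\ref{lem:pair}, once all pairs among $m$ pairwise anticomplete paths have been tested, one of the $m$ paths is marked.

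First test all pairs of distinct non-adjacent vertices, and let $Z$ be the set of unmarked vertices. Then $\alpha(Z)<m\le h$, so $\|\one_Z\|\le m$ by Lemma~\ref{lem:lasserre}(2). Apply Proposition~\ref{prop:gyarfas} to $G-Z$. This gives an induced path $P$, disjoint from $Z$, such that every component of $G-Z-N[P]$ is light. Now test all anticomplete pairs of subpaths of $P$.

Partition $P$ into subpaths $Q_1,\dots,Q_e$ by repeatedly removing the longest marked initial subpath. This is possible because every vertex of $P$ is marked. For $j<e$, the path formed by $Q_j$ and the next vertex of $P$ is unmarked. These extended paths for $j=1,4,7,\dots$ are pairwise anticomplete, so there are fewer than $m$ of them. Hence $e\le3m-2$. Define
$$\ell:=\one_Z+\sum_{j=1}^e\ell_{Q_j},\qquad\xi:=2\ell.$$
Then $\|\xi\|\le2(m+18mk)\le k_1$. It remains to cover $V$ by at most $s$ sets $U$ such that $B_\xi(U,1)=B_\ell(U,1/2)$ is light. We use sets of three kinds.

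The first set is $Z$, and $B_\ell(Z,1/2)$ is empty.

Next, for $j\le e$ take $U_j:=N[Q_j]\cup B_\ell(N[Q_j],1/2)$. By Observation~\ref{obs:concat} we have $B_\ell(U_j,1/2)\subseteq B_{\ell_{Q_j}}(N[Q_j],1)$, which is light.

Finally, group the components of $G-Z-N[P]$ by merging two groups whenever their union is light. At the end every group is light and there are at most three groups. For each group $W$ take the set $W':=W\setminus\bigcup_jU_j$. A path of $\ell$-length less than $1/2$ that starts in $W'$ avoids $Z$. It also avoids $N[P]$, since otherwise its first vertex would lie in some $U_j$. So it stays in $W$, and $B_\ell(W',1/2)\subseteq W$ is light.

These sets cover $V$, and there are at most $e+4\le s$ of them.
\end{proof}

\section{A Hierarchy of Frames}\label{sec:frames}

Let $K:=30k_1=O(M^{d-1})$. A \emph{frame} is a pair $(U,\ell)$, where $U\subseteq V$ and $\ell:V\to[0,1]$ is a length function with $\|\ell\|\le K$ whose values are multiples of $1/n$. Its \emph{range} is $B_\ell(U,1)$. The main result of this section replaces a frame by boundedly many frames with smaller ranges. The bound $K$ does not grow in the process.

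\begin{theorem}\label{thm:frames}
Given a frame $(U,\ell)$ with range $Y$, one can compute in polynomial time at most $s^3$ frames $(U_i,\ell_i)$ such that each has a range of size at most $|Y|/2$, and $B_\ell(U,1/2)\subseteq\bigcup_iU_i$.
\end{theorem}

\begin{proof}
A \emph{piece} is a pair $(W,\eta)$ of a vertex set and a length function, and its \emph{range} is $B_\eta(W,1)$. To \emph{refine} a piece along a mass $\mu$, apply Theorem~\ref{thm:balanced} to $\mu$, obtaining $\xi$ and sets $A_1,A_2,\dots$. Then replace the piece by the pieces $(W\cap A_i,\ \eta+2\xi)$. The sets $W\cap A_i$ cover $W$, and the range of the $i$-th new piece is contained in
\begin{equation}\label{eq:range}
B_\eta(W,1)\cap B_\xi(A_i,1/2).
\end{equation}

\begin{claim}\label{cl:halve}
Let a piece have range $R$. In polynomial time it can be refined so that the range $R'$ of each new piece satisfies $\|\ell\one_{R'}\|\le\frac12\|\ell\one_R\|+3k_1$.
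\end{claim}

\begin{proof}
Let $\nu:=\|\ell\one_R\|$. By Lemma~\ref{lem:compute}(2), find $x\in\cQ$ with $x\cdot(\ell\one_R)\ge\nu-1$. Refine along the mass $\mu$ given by $\mu_v=x_v\ell_v$ for $v\in R$ and $\mu_v=0$ otherwise. Let $R'$ be the range of the $i$-th new piece, and put
$$D:=\{v\in R\setminus B_\xi(A_i,1) : \xi_v<1/2\}.$$
By~\eqref{eq:range}, a vertex $v\in N[R']$ with $\xi_v<1/2$ belongs to $B_\xi(A_i,1)$. Hence $D$ and $R'$ are anticomplete subsets of $R$.

The ball $B_\xi(A_i,1)$ has mass at most $\mu(V)/2$. Since $\ell\le1$, the vertices with $\xi_v\ge1/2$ have total mass at most $2\,x\cdot\xi\le2k_1$. Therefore
$$\|\ell\one_D\|\ \ge\ \mu(D)\ \ge\ \frac{\nu-1}2-2k_1.$$
Applying~\eqref{eq:super} to $\ell\one_R$ gives $\|\ell\one_{R'}\|\le\nu-\|\ell\one_D\|\le\nu/2+3k_1$.
\end{proof}

Start with the single piece $(V,0)$. Apply Claim~\ref{cl:halve} to it, and then to each of the resulting pieces. Finally refine every piece along the mass $\one_Y$. We obtain at most $s^3$ pieces whose vertex sets cover $V$. Each such piece $(W,\eta)$, with range $R$, satisfies
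$$\|\eta\|\le6k_1,\qquad\|\ell\one_R\|\le\tfrac14K+\tfrac92k_1,\qquad|R\cap Y|\le\tfrac12|Y|.$$
For each piece we output
$$U':=W\cap B_\ell(U,1/2),\qquad\ell':=\min\{1,\ 2\ell\one_R+\eta\}.$$
The sets $U'$ cover $B_\ell(U,1/2)$. Also $\|\ell'\|\le K/2+9k_1+6k_1=K$, so $(U',\ell')$ is a frame.

To bound its range, let $P$ be a path that starts in $U'$ and has $\ell'(P)<1$. No vertex of $P$ is affected by the truncation at $1$, so $2\ell(P\cap R)+\eta(P)<1$. As $P$ starts in $W$ and $\eta(P)<1$, all of $P$ lies in $R$. Hence $\ell(P)<1/2$. As $P$ starts in $B_\ell(U,1/2)$, Observation~\ref{obs:concat} shows that $P$ ends in $Y$. So the range of $(U',\ell')$ is contained in $R\cap Y$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

We first state the dynamic program, for a slightly more general problem. Fix $r\ge1$ and let $[r]=\{1,\dots,r\}$. A \emph{solution} is a set $S\subseteq V\times[r]$ in which every vertex occurs at most once and no two adjacent vertices occur with the same color. For $D\subseteq V$ write $S[D]:=S\cap(D\times[r])$.

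\begin{theorem}\label{thm:dp}
Given non-negative integer weights $w$ on $V\times[r]$, a solution of maximum weight can be found in time $2^{O(\log^dn)}$.
\end{theorem}

\begin{proof}
Number the elements of $V\times[r]$ from $0$ to $rn-1$, and replace the weight $w_i$ of the $i$-th element by $2^{rn}w_i+2^i$. Now distinct sets have distinct weights, and the unique optimal solution $S^*$ is also optimal for the original weights. Let $I$ be the set of vertices occurring in $S^*$. It is a union of $r$ independent sets.

Build a rooted tree of frames with root $(V,0)$. A frame with empty range is a leaf, and the children of any other frame are given by Theorem~\ref{thm:frames}. The tree has depth at most $\log n+1$, and each node has at most $s^3$ children. So it has polynomial size and is built in polynomial time.

Consider a frame $(U,\ell)$ of the tree. By Lemma~\ref{lem:compute}(3), write $\ell=y+z$ with $\lambda(y)+z(V)/M\le K+1$. Let $D:=\{v:z_v\ge y_v\}$. For $\theta\in(0,1/2]$ put
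$$Y_\theta:=B_\ell(U,\theta),\qquad X_\theta:=(U\cup N[Y_\theta])\setminus Y_\theta.$$
A \emph{guess} for the frame is a triple $(Y_\theta,X_\theta,T)$ such that $|X_\theta\cap D|\le4(K+1)M$ and $T\subseteq X_\theta\times[r]$ is a solution with at most $4r(K+1)$ vertices outside $D$. The guess is \emph{correct} if $T=S^*[X_\theta]$. The sets $Y_\theta$ form a chain, and $Y_\theta$ determines $X_\theta$. So the number of guesses is at most
$$(n+1)\cdot(r+1)^{4(K+1)M}\cdot(rn+1)^{4r(K+1)}\ =\ 2^{O(\log^dn)}.$$

\begin{claim}\label{cl:guess}
Every frame has a correct guess.
\end{claim}

\begin{proof}
Let $\mathrm{dist}(v)$ be the least length of a $U$--$\{v\}$ path. If $v\in X_\theta$, then $\mathrm{dist}(v)-\ell_v<\theta\le\mathrm{dist}(v)$. Thus for a uniformly random $\theta\in(0,1/2]$ we have $\mathbb P[v\in X_\theta]\le2\ell_v$. This is at most $4z_v$ for $v\in D$ and at most $4y_v$ for $v\notin D$. By Lemma~\ref{lem:lasserre}(1), $y(I)\le r\lambda(y)$. Hence
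$$\mathbb E\left[\frac{|X_\theta\cap D|}M+\frac{|(X_\theta\cap I)\setminus D|}r\right]\ \le\ \frac{4z(V)}M+4\lambda(y)\ \le\ 4(K+1).$$
Any $\theta$ that attains at most the expectation gives a correct guess.
\end{proof}

We process the tree from the leaves upwards and store at most one solution for each guess of each frame. Let $(Y,X,T)$ be a guess for a frame with $e\le s^3$ children. For every choice of solutions $S_1,\dots,S_e$, with $S_i$ stored at the $i$-th child, form the set
$$T\cup(S_1\cup\dots\cup S_e)[Y].$$
At a leaf the only such set is $T$. Call the set a \emph{candidate} if it is a solution. If there are candidates, store the heaviest one. The total time is $2^{O(\log^dn)}$, because $s$ is a constant.

\begin{claim}\label{cl:correct}
The solution stored for a correct guess $(Y,X,T)$ is $S^*[Y\cup X]$.
\end{claim}

\begin{proof}
We use induction from the leaves, where $Y=\emptyset$ and the claim is immediate. Let the frame be $(U,\ell)$, with children $(U_i,\ell_i)$. By Claim~\ref{cl:guess} and induction, the $i$-th child stores $S^*[Y_i\cup X_i]$ for one of its guesses $(Y_i,X_i,T_i)$. Theorem~\ref{thm:frames} gives
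$$Y\ \subseteq\ B_\ell(U,1/2)\ \subseteq\ \bigcup_iU_i\ \subseteq\ \bigcup_i(Y_i\cup X_i).$$
Choosing these stored solutions shows that $S^*[Y\cup X]$ is a candidate.

Let $S$ be any candidate. It agrees with $S^*$ on $X$, and $Y$ has no neighbors outside $Y\cup X$. So $S\cup S^*[V\setminus(Y\cup X)]$ is a solution. Since $S^*$ is the unique optimum, either $S=S^*[Y\cup X]$ or $S$ is strictly lighter.
\end{proof}

At the root, the only guess is $(V,\emptyset,\emptyset)$. By Claim~\ref{cl:correct}, the solution stored for it is $S^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Increasing $c$ preserves narrowness, so we may assume that $c\ge2$. Apply Theorem~\ref{thm:dp}, giving each pair $(v,i)$ the weight of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathcal C$ is hereditary, every graph in $\mathcal C$ is $(4^dc+1,d)$-narrow. Apply Theorem~\ref{thm:general} with $r=1$.
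\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Again assume that $c\ge2$. If the paths do not exist, Theorem~\ref{thm:ab} gives a fractional $A$--$B$ separator $\ell$ with $\|\ell\|=O(M^{d-1})$. By Lemma~\ref{lem:dual}, $\ell=y+z$ with $\lambda(y)\le\|\ell\|$ and $z(V)\le M\|\ell\|$. By Lemma~\ref{lem:lasserre}(1), $y(I)\le\lambda(y)$ for every independent set $I$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A linear bound on treewidth in terms of clique number is enough to solve \MWIS{} in polynomial time, and the proof does not pass through a bound on the tree-independence number. The degree of the bounding function matters only in Theorem~\ref{thm:ab}. There the number of containers forces us to work in a subgraph with clique number of order $\log n$, whose treewidth may be of order $\log^dn$. A polynomial algorithm for $d\ge2$ would seem to need a way around this step.

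\begin{problem}
Can \MWIS{} be solved in polynomial time in every hereditary class with a polynomial bounding function?
\end{problem}

Condition (N1) is used to exclude a complete bipartite graph, which (N2) already does, and in Lemma~\ref{lem:touch}. Removing it would extend our algorithm to all the classes considered in~\cite{CEL}.

\begin{problem}
Does Theorem~\ref{thm:general} remain true for graphs whose induced subgraphs satisfy only \textup{(N2)}?
\end{problem}

\end{document}
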